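\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\matx}{\mathcal{X}}
\newcommand{\matc}{\mathcal{C}}
\newcommand{\matm}{\mathcal{M}}
\newcommand{\mate}{\mathcal{E}}
\newcommand{\mata}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Complex-time hypercontractivity and the critical window\\ of the uncertainty principle on the hypercube}
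\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polyanskiy and Samorodnitsky found the curve beyond which a function supported on a small subset of the binary hypercube can concentrate its Fourier energy on a Hamming ball. Weinberger recently found the order of the width of this transition. We determine the transition itself: the largest concentration, over all sets of a given size, converges to the top eigenvalue of the Airy kernel on a half-line. We show that Hamming balls maximize the concentration up to an additive $o(1)$, uniformly in the dimension and in the size of the set, provided only that the degree tends to infinity. Balls of linear radius are in fact optimal up to a factor $1+n^{-M}$, for any fixed $M$, once both radii are increased by $O(\log n)$. Exact optimality of balls is false. The proofs combine an exact formula for the norm of the noise operator at complex times with the factorization of non-negative analytic functions.
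\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions, background}

Norms and inner products on $\FF_2^n$ refer to the uniform probability measure. We write $B_r$ for the Hamming ball of (real) radius $r$ around $0$, $h$ for the binary entropy in nats, and $\chi_\omega$ for the characters. Let $X_i$ be the operator that flips the $i$-th coordinate, and let $A=\sum_i X_i$ be the adjacency operator. Then $A\chi_\omega=(n-2|\omega|)\chi_\omega$, and the noise semigroup is $T_t=e^{t(A-n)/2}$.

The \emph{spectral measure} $m_f$ of a function $f$ with $\|f\|_2=1$ is the probability measure on
$\matx_n=\{n,n-2,\ldots,-n\}$ which gives to $n-2j$ the Fourier energy of $f$ on level $j$. Thus $(e^{tA}f,f)=\int e^{tx}\,dm_f(x)$. We study
\begin{equation}\label{eq:Lambda}
\Lambda_n(S,k)=\max_{\supp f\subset S,\ \|f\|_2=1} m_f\big([n-2k,\infty)\big)
=\max_{\deg g\le k}\frac{\|1_Sg\|_2^2}{\|g\|_2^2}\,.
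\end{equation}
In the notation of~\cite{PS} this is $\cos^2\angle(V_S,\hat V_{B_k})$.

The uncertainty principle of Polyanskiy and Samorodnitsky~\cite[Theorem 9]{PS} concerns fixed $\rho_1,\rho_2\in[0,1/2]$ and the curve
\begin{equation}\label{eq:curve}
(1-2\rho_1)^2+(1-2\rho_2)^2=1\,.
\end{equation}
If the left side exceeds $1$, then $\Lambda_n(S,\rho_2n)$ is exponentially small for all $|S|\le e^{nh(\rho_1)}$. If it is less than $1$, then $\Lambda_n(B_{\rho_1n},\rho_2n)$ is exponentially close to $1$.

We also need some standard facts about the Airy function, see e.g.~\cite{Olver,TW}. The operator $\mathcal L=\frac{d^2}{dy^2}-y$ is essentially self-adjoint on $C_c^\infty(\RR)$. The unitary involution
$\mathcal U\psi(y)=\int\Ai(y+q)\psi(q)\,dq$ of $L_2(\RR)$ conjugates it to multiplication by $q$. The spectral projection $K=1_{[0,\infty)}(\mathcal L)=\mathcal U1_{[0,\infty)}\mathcal U$ has the Airy kernel $\int_0^\infty\Ai(y+q)\Ai(y'+q)\,dq$. Its top eigenvalue on the half-line $[s,\infty)$ is
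\begin{equation}\label{eq:lambda}
\lambda(s)=\max\Big\{\int_s^\infty|F|^2:\ KF=F,\ \int_\RR|F|^2=1\Big\}\,.
\end{equation}
The function $\lambda$ is continuous, with $\lambda(-\infty)=1$ and $\lambda(+\infty)=0$. It is strictly decreasing, because every $F$ in~\eqref{eq:lambda} is entire.

\subsection{Motivation and Organization}

The theorem of~\cite{PS} leaves three natural questions open.
\begin{itemize}
\item \textit{What happens on and near the curve~\eqref{eq:curve}?} The order of the width of the transition was found in~\cite{W}. We find its shape. Uniformly for $\rho_1,\rho_2$ in compact subsets of $(0,1/2)$,
\begin{equation}\label{eq:window}
\max_{|S|\le e^{nh(\rho_1)}}\Lambda_n(S,\rho_2n)=\lambda\left(n^{2/3}\,
\frac{(1-2\rho_1)^2+(1-2\rho_2)^2-1}{\big(4(1-2\rho_1)(1-2\rho_2)\big)^{2/3}}\right)+o(1)\,.
\end{equation}
Theorem~\ref{th:airy} gives the same law for all degrees $k$ with $k\to\infty$ and $(n-2k)/\sqrt n\to\infty$.

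\item Balls are the examples which make~\eqref{eq:curve} sharp. \textit{Are they the worst case for every choice of parameters?} Theorem~\ref{th:balls} says that
\[
|S|\le|B_r|\quad\Longrightarrow\quad\Lambda_n(S,k)\le\Lambda_n(B_r,k)+o(1)\qquad(k\to\infty)\,,
\]
uniformly in $n$, $r$ and $S$. For bounded $k$ this fails.

\item \textit{Are balls exactly optimal?} They are not, even where $\Lambda_n$ is exponentially small (Proposition~\ref{prop:two}). However, for linear radii a logarithmic enlargement of the two balls compensates for all but a polynomially small relative error (Theorem~\ref{th:shift}).
\end{itemize}

Ordinary hypercontractivity bounds the Laplace transform of $m_f$ on the real axis, and so yields tail bounds. We bound it at complex arguments. This forces a slightly smoothed $m_f$ to be close to a non-negative analytic function of restricted growth. Such a function factors as $|F|^2$, and $F$ turns out to describe a radial function supported on a ball. In this way an arbitrary $f$ is replaced by a radial one, without any rearrangement on the cube.

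Section~\ref{sec:hyper} proves the complex-time estimate. Section~\ref{sec:up} reviews earlier work and proves the first two results above. Section~\ref{sec:shift} proves the third and discusses the counterexamples.

\section{Hypercontractivity at complex times}\label{sec:hyper}

Fix $\theta>0$ and put
\begin{equation}\label{eq:rho}
\rho=\tfrac12(1-\tanh\theta)\,,\qquad\text{so that}\quad \ln2-h(\rho)=\theta\tanh\theta-\ln\cosh\theta\,.
\end{equation}
For $\Re v>0$ define $\xi=\xi(v)$ and $\eta=\eta(v)$ by
\[
\sinh\xi=v\sinh\theta\,,\quad \Re\xi>0\,,\quad|\Im\xi|<\pi/2\,,\qquad\qquad\eta=\Re\xi/\theta\,.
\]
We call $v$ \emph{admissible} if either $0<v<1$, or $\Re v>0$ and $|v|\le v_0:=\min(\theta,2)/(4\sinh\theta)$.

\begin{theorem}\label{th:hc}
Let $v$ be admissible. Then $\eta<1$, and for $p=\frac2{1+\eta}$, $p'=\frac2{1-\eta}$ we have, on complex-valued functions,
\[
\Big\|\prod_{i=1}^n(1+vX_i)\Big\|_{p\to p'}=\left(\frac{|\sinh(\theta+\xi)|}{\sinh\theta\,(\cosh\theta)^\eta}\right)^n.
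\]
\end{theorem}

\begin{remark}
The operator is a scalar multiple of $T_{2t}$, where $v=\tanh t$. The limit $\theta\to0$ is a case of the complex hypercontractivity of Beckner and Weissler~\cite{Beckner,Weissler}, which was applied to low-degree polynomials, for instance, in~\cite{EI}. For $\theta>0$ the exponents lie outside the hypercontractive range, as is needed for functions of small support.
\end{remark}

\begin{proof}
Since $p\le p'$, the norm tensorizes by Minkowski's inequality~\cite{Beckner}, so we take $n=1$. With $\xi=\xi_1+i\xi_2$ we have
\begin{equation}\label{eq:xi}
\Re v\,\sinh\theta=\sinh\xi_1\cos\xi_2\,,\qquad|v|^2\sinh^2\theta=\sinh^2\xi_1+\sin^2\xi_2\,.
\end{equation}
For $0<v<1$ it is clear that $\eta<1$. If $|v|\le v_0$, then $|v|\le1/4$ and $|\sin\xi_2|\le1/2$. Hence $\eta\theta\le\sinh\xi_1\le\frac2{\sqrt3}\Re v\sinh\theta$, which gives
\begin{equation}\label{eq:small}
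\eta|v|\le\tfrac13\Re v\,,\qquad\eta\le\tfrac13\,.
\end{equation}

For $\alpha\in\RR$ let $W_\alpha=(\cosh\alpha)^{-\eta/2}\operatorname{diag}(e^{\eta\alpha/2},e^{-\eta\alpha/2})$. H\"older's inequality gives $\|W_\alpha g\|_p\le\|g\|_2$, and every nowhere vanishing $f$ can be written as $W_\alpha g$ with equality. Therefore
\[
\|1+vX\|_{p\to p'}=\sup_{\alpha,\beta\in\RR}\|W_\alpha(1+vX)W_\beta\|_{2\to2}\,.
\]
The norm of a $2\times2$ matrix is determined by its determinant and its Hilbert--Schmidt norm. We obtain $\|W_\alpha(1+vX)W_\beta\|_{2\to2}^2=|1-v^2|e^{\Psi(\alpha,\beta)}$, where
\[
\Psi=\mu-\eta\ln\cosh\alpha-\eta\ln\cosh\beta\,,\qquad
|1-v^2|\cosh\mu=\cosh\eta(\alpha+\beta)+|v|^2\cosh\eta(\alpha-\beta)\,,\quad\mu>0\,.
\]
Set
\[
N_\pm=\sinh\eta(\alpha+\beta)\pm|v|^2\sinh\eta(\alpha-\beta)\,,\qquad R(\alpha)=\sqrt{(\Re v)^2+|v|^2\sinh^2\eta\alpha}\,.
\]
Expanding the squares shows that $|1-v^2|^2\sinh^2\mu=N_+^2+4R(\beta)^2$, so $\partial_\alpha\mu=\eta N_+/\sqrt{N_+^2+4R(\beta)^2}$. From this and by symmetry,
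\begin{equation}\label{eq:sign}
\operatorname{sgn}\partial_\alpha\Psi=\operatorname{sgn}\big(N_+-2R(\beta)\sinh\alpha\big)\,,\qquad
\operatorname{sgn}\partial_\beta\Psi=\operatorname{sgn}\big(N_--2R(\alpha)\sinh\beta\big)\,.
\end{equation}

We claim that it suffices to take $\alpha=\beta$. For $0<v<1$ this follows from Cauchy--Schwarz, since $1+vX$ is positive definite. Let $|v|\le v_0$. The function $\Psi$ is symmetric and satisfies $\Psi(\alpha,\beta)\le\Psi(|\alpha|,|\beta|)$. Since $2\eta<1$, \eqref{eq:sign} shows that $\partial_\alpha\Psi<0$ whenever $\alpha\ge\beta\ge0$ and $\alpha$ is large. So $\Psi$ attains its maximum at a critical point with $\alpha\ge\beta\ge0$. Suppose that $d=\alpha-\beta>0$ there. Using $\cosh\le1+\sinh$ and~\eqref{eq:small}, we have on $[0,\infty)$
\[
(\ln R)'\le\eta\Big(1+\frac{|v|}{2\Re v}\Big)\le\frac12\,.
\]
Subtracting the two equations for a critical point gives
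\[
|v|^2\sinh\eta d=R(\beta)\sinh\alpha-R(\alpha)\sinh\beta
\ge R(\beta)\big(\sinh\alpha-e^{d/2}\sinh\beta\big)\ge\Re v\,\sinh\tfrac d2\,.
\]
In the last step we used $e^{d/2}\sinh\beta\le\sinh(\beta+\frac d2)\le\sinh\alpha-\sinh\frac d2$. But the left side is at most $2\eta|v|^2\sinh\frac d2<\Re v\sinh\frac d2$. This contradiction proves the claim.

The function $\Psi(\alpha,\alpha)$ is even. By~\eqref{eq:sign}, for $\alpha>0$ its derivative has the sign of
\[
\frac{\sinh^2\eta\alpha}{\sinh^2\alpha}+\frac{(\Im v)^2}{\cosh^2\eta\alpha}-|v|^2\,.
\]
This expression is strictly decreasing, and by~\eqref{eq:xi} it vanishes at $\alpha=\theta$. So the supremum is attained at $\alpha=\beta=\theta$, where
\[
W_\theta(1+vX)W_\theta=(\cosh\theta)^{-\eta}\begin{pmatrix}e^{\xi_1}&v\\v&e^{-\xi_1}\end{pmatrix}.
\]
The numbers $|\sinh(\theta\pm\xi)|/\sinh\theta$ have product $|1-v^2|$, and the sum of their squares is $2\cosh2\xi_1+2|v|^2$. They are therefore the singular values of the last matrix.
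\end{proof}

For $\Re v>0$, and for $\Re t>0$ with $|\Im t|\le\pi/2$, define
\[
\Phi(v)=\ln\frac{\sinh(\theta+\xi)}{\sinh\theta}-\xi\tanh\theta\,,\qquad G(t)=\ln\cosh t+\Phi(\tanh t)\,.
\]
We extend both to the imaginary axis by continuity, away from $t=\pm i\pi/2$. Then $\Phi(0)=G(0)=0$, and differentiation gives, with $v=\tanh t$,
\begin{equation}\label{eq:deriv}
\Phi'(v)=\frac{\tanh\theta}{\sinh(\theta+\xi)}\,,\qquad
G'(t)=\frac{\cosh\xi}{\cosh\theta}=\sqrt{1-\frac{\tanh^2\theta}{\cosh^2t}}\,.
\end{equation}

\begin{corollary}\label{cor:laplace}
Let $\|f\|_2=1$ and $|\supp f|\le e^{nh(\rho)-\Delta}$, where $\Delta\in\RR$. If $|\Im t|\le\pi/2$ and $v=\tanh t$ is admissible, then
\[
\Big|\int e^{tx}\,dm_f(x)\Big|\le\exp\big(n\Re G(t)-\eta\Delta\big)\,.
\]
\end{corollary}

\begin{proof}
We have $e^{tA}=\cosh^nt\prod_i(1+vX_i)$ and $\|f\|_p^2\le(2^{-n}|\supp f|)^\eta$. Now apply Theorem~\ref{th:hc} and~\eqref{eq:rho}.
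\end{proof}

For real $t$, bounds on the noise stability of small sets which are sharp up to polynomial factors are known from~\cite{KS}. What we add is the bound for complex $t$.

\section{Uncertainty principle in the critical window}\label{sec:up}

\subsection{Background}

The following earlier results are closest to ours.
\begin{itemize}
\item Kirshner and Samorodnitsky~\cite{KS} proved a nearly sharp moment bound for low-degree polynomials. They deduced that Hamming spheres are extremal, up to factors polynomial in $n$, for several problems including projections onto Fourier levels. Such factors are harmless for exponential rates, but they leave no information once $\Lambda_n$ is of order one.

\item Weinberger~\cite{W} used their bound for $k\le q_0n$ with $q_0<1/2$. He showed that the smallest set carrying a fixed fraction of the energy of a polynomial of degree $k$ has size $\exp(nh(\rho)+O(k^{1/3}))$, where $\rho=\frac12-\sqrt{\frac kn(1-\frac kn)}$. He also showed, by an example built from the Airy kernel, that the remainder is not always $o(k^{1/3})$. The order of the window, and the appearance of the Airy kernel on the side of examples, are due to him.

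\item For balls, the problem reduces to Krawtchouk polynomials, whose edge limit is known to be the Airy kernel~\cite{Johansson}. The new part of Theorem~\ref{th:airy} is the matching upper bound for arbitrary sets.

\item For band-limited functions on the line, the corresponding optimality of intervals was conjectured by Donoho and Stark and recently proved by Abreu and Speckbacher~\cite{AS}.

\item Factoring a non-negative analytic function as $|F|^2$ is a classical device of Fej\'er, Riesz and Krein. See~\cite{CL} for its use in extremal problems in de Branges spaces.
\end{itemize}

We recall the description of radial functions. Let $e_i$ be the normalized indicator of the sphere of radius $i$. Then
\[
Ae_i=a_{i+1}e_{i+1}+a_ie_{i-1}\,,\qquad a_i=\sqrt{i(n+1-i)}\,.
\]
Hence $e_i=p_i(A)e_0$, where $p_i$ are the orthonormal (Krawtchouk) polynomials for the weights
$w_n(x)=2^{-n}\binom n{(n-x)/2}$ on $\matx_n$. The radial functions supported on $B_r$ are the functions $F(A)e_0$ with $\deg F\le r$. After normalization, their spectral measures are $w_n|F|^2$.

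\begin{lemma}\label{lem:radial}
Let $0\le r,k\le n$ be integers.
\begin{enumerate}
\item[(a)] $\Lambda_n(B_r,k)$ is attained by a radial function. Every polynomial $P$ of degree at most $2r$ which is non-negative on $[-n,n]$ satisfies
\[
\sum_{x\in\matx_n,\ x\ge n-2k}w_n(x)P(x)\le\Lambda_n(B_r,k)\sum_{x\in\matx_n}w_n(x)P(x)\,.
\]
\item[(b)] $\Lambda_N(B_r,k)\le\Lambda_n(B_r,k)$ for $N\ge n$.
\item[(c)] If $1\le i\le n/2$ and $x\ge2a_i$, then $p_i(x)>0$ and $p_i(x)/p_{i-1}(x)\ge\exp\big(\arccosh\frac x{2a_i}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Lambda_n^\circ(r,k)$ be the maximum over radial functions. The inequality, with $\Lambda_n^\circ$ in place of $\Lambda_n$, holds for $P=F^2$. It also holds for $P=(n^2-x^2)F^2$. Indeed, this is $((n+x)F)^2$ times the decreasing function $\frac{n-x}{n+x}$, and such a factor cannot increase the proportion of mass on $[n-2k,n]$. By Luk\'acs' theorem~\cite[Theorem 1.21.1]{Szego}, every $P$ in the statement is a sum of two polynomials of these forms and of degree at most $2r$.

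Since $w_{n-2}$ is proportional to $(n^2-x^2)w_n$, it follows also that $\Lambda^\circ_{n-2}(r-1,k-1)\le\Lambda_n^\circ(r,k)$. Now $L_2(\FF_2^n)$ is an orthogonal sum of subspaces invariant under $A$ and under multiplication by the Hamming weight. Each of them is a copy of the radial functions on $\FF_2^{n-2l}$ for some $l\ge0$, with the weight shifted by $l$~\cite{Go}. Thus $\Lambda_n(B_r,k)=\max_l\Lambda^\circ_{n-2l}(r-l,k-l)=\Lambda_n^\circ(r,k)$.

(b) Use the second formula in~\eqref{eq:Lambda} and fix the last $N-n$ coordinates.

(c) Write $x=2a_j\cosh\xi_j$ for $1\le j\le i$, so that $\xi_j\ge0$ decreases in $j$. Then $p_1/p_0=2\cosh\xi_1\ge e^{\xi_1}$, and by induction $p_{j+1}/p_j\ge2\cosh\xi_{j+1}-e^{-\xi_j}\ge e^{\xi_{j+1}}$.
\end{proof}

\subsection{The Airy law and the extremality of balls}

Given $0<k<n/2$, define $\theta$ by $\cosh\theta=n/(n-2k)$ and $\rho$ by~\eqref{eq:rho}. The point $(\rho,k/n)$ then lies on the curve~\eqref{eq:curve}. Put
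\[
\tau=\frac{\big(k(n-k)(n-2k)^2\big)^{1/3}}n=\Big(\frac{n\sinh^2\theta}{4\cosh^4\theta}\Big)^{1/3},\qquad
\ell=\tau\coth\theta\,,\qquad\sigma=2\theta\ell\,.
\]
Note that $\tau\to\infty$ if and only if $k\to\infty$ and $(n-2k)/\sqrt n\to\infty$.

\begin{theorem}\label{th:airy}
As $\tau\to\infty$ we have, uniformly in $s\in\RR$,
\[
\max_{|S|\le e^{nh(\rho)-s\sigma}}\Lambda_n(S,k)=\lambda(s)+o(1)\,,\qquad\Lambda_n(B_{\rho n-s\ell},k)=\lambda(s)+o(1)\,.
\]
\end{theorem}

\begin{theorem}\label{th:balls}
For every $\epsilon>0$ there is $k_0$ with the following property. For all integers $n\ge k\ge k_0$ and $0\le r\le n$, and all $S\subset\FF_2^n$ with $|S|\le|B_r|$,
\[
\Lambda_n(S,k)\le\Lambda_n(B_r,k)+\epsilon\,.
\]
\end{theorem}

\begin{remark}
Formula~\eqref{eq:window} follows from Theorem~\ref{th:airy} by linearizing $h$ at $\rho$. The theorem also identifies the remainder in~\cite{W}. For fixed $\alpha\in(0,1)$, the smallest set carrying a fraction $\alpha$ of the energy of a polynomial of degree at most $k$ has size
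\[
\exp\big(nh(\rho)-(\lambda^{-1}(\alpha)+o(1))\,\sigma\big)\,.
\]
When $k=o(n)$ we have $\sigma\sim2k^{1/3}$.
\end{remark}

Both theorems rest on Corollary~\ref{cor:laplace} and the following lemma.

\begin{lemma}\label{lem:factor}
Let $m$ be a finite positive measure on $\RR$ such that $|\int e^{zy}\,dm(y)|\le|e^{z^3/12}|$ whenever $\Re z>0$. Then $m([s,\infty))\le\lambda(s)\,m(\RR)$ for all $s$.
\end{lemma}

\begin{proof}
Convolve $m$ with a smooth probability density supported on $[-\epsilon,0]$. Since $\lambda$ is continuous, it suffices to prove the claim for the convolution. So we may assume that $m\ne0$ has a smooth density $m(y)$, with Laplace transform $e^{z^3/12}g(z)$ where $|g(z)|\le C(1+|z|)^{-5}$ for $\Re z>0$. For any $c>0$,
\[
m(y)=\frac1{2\pi i}\int_{\Re z=c}e^{z^3/12-zy}g(z)\,dz\,.
\]
The integrand has Gaussian decay, so this formula extends $m$ to an entire function. For $y\notin(-\infty,0]$ take $c=2\Re\sqrt y$ and write $z=2\sqrt y+iu$. The exponent becomes $-\frac43y^{3/2}-\frac12\sqrt y\,u^2-\frac i{12}u^3$. Consequently
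\[
H(y):=m(y)e^{\frac43y^{3/2}}\qquad\text{satisfies}\qquad|H(y)|\le C(1+\Re\sqrt y)^{-4}\,.
\]
So $H$ is bounded and analytic in the upper half-plane. Its boundary values are integrable: on the positive axis by the last bound, and on the negative axis because $|H|=m$ there. Hence $H$ belongs to the Hardy space $\mathcal H^1$ of the upper half-plane.

By the inner--outer factorization~\cite[Chapter II]{Garnett}, $H=H_1H_2$ with $H_1,H_2\in\mathcal H^2$ and $|H_1|=|H_2|$ on $\RR$. Define $F=H_1e^{-\frac23y^{3/2}}$ on $\RR$. Then $|F|^2=m$, and since $m\ge0$ we have $\bar F=H_2e^{-\frac23y^{3/2}}$ almost everywhere. By~\eqref{eq:lambda}, it remains to prove that $KF=F$.

Let $\mata(y)=\Ai(y)+i\Bi(y)=2e^{i\pi/3}\Ai(e^{-2\pi i/3}y)$. The asymptotics of $\Ai$ in the sector $|\arg|\le2\pi/3$ give $|\mata(y)|\le C|e^{\frac23y^{3/2}}|$ for $\Im y\ge0$. For real $\psi\in C_c^\infty((-\infty,0))$ put
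$\mata_\psi(y)=\int\mata(y+q)\psi(q)\,dq$. Since $\Re(y+q)^{3/2}$ is non-decreasing in $q$, the function $\mata_\psi e^{-\frac23y^{3/2}}$ is bounded in the upper half-plane. The Airy equation gives $y\mata_\psi=\mata_{\psi''-q\psi}$, so this function is $O(1/(1+|y|))$ and belongs to $\mathcal H^2$.

A product of two functions in $\mathcal H^2$ has zero integral over $\RR$. Therefore $\int F\mata_\psi=\int\bar F\mata_\psi=0$. On the real line $\Re\mata_\psi=\mathcal U\psi$, so $F$ is orthogonal to $\mathcal U\psi$ for all such $\psi$. This means that $KF=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:airy}]
Both left sides are monotone in $s$, and $\lambda$ is continuous with limits $1$ and $0$. So it suffices to treat a fixed $s$ along a sequence with $\tau\to\infty$. Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
|B_{\rho n-s\ell}|\le e^{2\theta(\rho n-s\ell)}(1+e^{-2\theta})^n=e^{nh(\rho)-s\sigma}\,.
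\end{equation}
Hence we only need an upper bound for general $S$ and a lower bound for the ball. Put
\[
a=n-2k=\frac n{\cosh\theta}\,,\qquad\kappa=2\tau\cosh\theta\,,\qquad Y=\frac{A-a}\kappa\,.
\]
From the definitions,
\begin{equation}\label{eq:scales}
\kappa=2\ell\sinh\theta=\frac{\sigma\sinh\theta}\theta=\frac a{2\ell^2}\,,\qquad\kappa^3=2a\sinh^2\theta\,.
\end{equation}

\emph{Upper bound.} Let $f$ attain the maximum, and let $m_n$ be the image of $m_f$ under $x\mapsto(x-a)/\kappa$. Fix $z$ with $\Re z>0$ and put $t=z/\kappa$. Then $t\to0$ and $t\sinh\theta=z\tanh\theta/(2\tau)\to0$, and $\tanh t$ is eventually admissible. Moreover $\xi=(1+o(1))t\sinh\theta$. By~\eqref{eq:deriv} and~\eqref{eq:scales}, $\eta\sigma\to\Re z$ and
\[
nG(t)-at=a\int_0^t\big(\cosh\xi(\tanh t')-1\big)\,dt'=(1+o(1))\,\frac{a\sinh^2\theta}6\,t^3\to\frac{z^3}{12}\,.
\]
Corollary~\ref{cor:laplace} with $\Delta=s\sigma$ now gives
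\[
\limsup\Big|\int e^{zy}\,dm_n(y)\Big|\le|e^{z^3/12-sz}|\,.
\]
Pass to a subsequence along which $m_n([0,\infty))$ tends to its upper limit and $m_n$ converges vaguely to a measure $m$, of mass at most $1$. All positive exponential moments of $m_n$ stay bounded. So the Laplace transforms converge for $\Re z>0$, and $\lim m_n([0,\infty))\le m([0,\infty))$. Lemma~\ref{lem:factor}, applied to the translate of $m$ by $s$, gives $m([0,\infty))\le\lambda(s)$.

\emph{Lower bound.} Let $y_i=(\rho n-i)/\ell$. Embed the radial functions isometrically into $L_2(\RR)$ by $e_i\mapsto\sqrt\ell\,1_{[y_i,y_i+1/\ell)}$, and extend $Y$ by zero on the orthogonal complement. We have $\ell\to\infty$ and $\ell/(\rho n)\le\tau^{-2}$. For bounded $y_i$, Taylor's formula gives
\[
2a_i=a-\kappa y_i+O(1+\kappa\tau^{-2})=a-\kappa y_i+o(\kappa)\,.
\]
For $\psi\in C_c^\infty(\RR)$ let $\psi_n$ be the step function with the values $\psi(y_i)$. Then $A\psi_n$ has the values
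\[
a_{i+1}\psi(y_i-\tfrac1\ell)+a_i\psi(y_i+\tfrac1\ell)=(a-\kappa y_i)\psi(y_i)+\frac a{2\ell^2}\psi''(y_i)+o(\kappa)\,.
\]
By~\eqref{eq:scales}, $\psi_n\to\psi$ and $Y\psi_n\to\mathcal L\psi$ in $L_2$. Since $C_c^\infty$ is a core for $\mathcal L$, the resolvents of $Y$ converge strongly to those of $\mathcal L$. Since $0$ is not an eigenvalue of $\mathcal L$, it follows that $1_{[0,\infty)}(Y)\to K$ strongly~\cite[Section VIII.7]{RS}. The ball $B_{\rho n-s\ell}$ corresponds to the indices with $y_i\ge s$. Testing on step approximations of functions in $C_c^\infty((s,\infty))$ gives
\[
\liminf\Lambda_n(B_{\rho n-s\ell},k)\ge\|K1_{[s,\infty)}\|^2=\lambda(s)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:balls}]
Suppose that the inequality fails along a sequence with $k\to\infty$. We may assume that $(n-2k)/\sqrt n\to c\in[-\infty,\infty]$. If $c=+\infty$, then $\tau\to\infty$, and Theorem~\ref{th:airy} with $s=(\rho n-r)/\ell$ gives a contradiction in view of~\eqref{eq:chernoff}. If $c=-\infty$, then already $\Lambda_n(B_0,k)\to1$.

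Let $c$ be finite. With $\gamma$ the standard Gaussian measure, put
\[
\lambda_r(c)=\max\Big\{\int_c^\infty|F|^2d\gamma:\ \deg F\le r,\ \int|F|^2d\gamma=1\Big\}\,.
\]
For fixed $r$, radial functions and the central limit theorem give $\liminf\Lambda_n(B_r,k)\ge\lambda_r(c)$. Polynomials are dense in $L_2(\gamma)$, so $\lambda_r(c)\to1$ as $r\to\infty$. We may therefore assume that $r$ is constant along the sequence.

Let $f$ attain $\Lambda_n(S,k)$, where $|S|\le|B_r|=O(n^r)$. Put $c_d=2^{-n}\sum f(x)\overline{f(x')}$, the sum being over all pairs at distance $d$. By Cauchy--Schwarz, $\sum_d|c_d|\le|S|$. For real $u$,
\[
(e^{iuA/\sqrt n}f,f)=\cos^n\frac u{\sqrt n}\ \sum_dc_d\Big(i\tan\frac u{\sqrt n}\Big)^d\,.
\]
The terms with $d>2r$ contribute $O(n^{-1/2})$, locally uniformly in $u$. The left side is bounded by $1$, so the coefficients $c_dn^{-d/2}$ with $d\le2r$ are bounded. Along a subsequence, the characteristic functions therefore converge to $e^{-u^2/2}$ times a polynomial of degree at most $2r$.

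By L\'evy's theorem, the rescaled spectral measures converge weakly to a probability measure $P\,d\gamma$, where $P$ is a polynomial of degree at most $2r$. Since $P\ge0$, we have $P=|F|^2$ with $\deg F\le r$. Hence $\limsup\Lambda_n(S,k)\le\lambda_r(c)$, a contradiction.
\end{proof}

\section{Extremality up to logarithmic shifts}\label{sec:shift}

\subsection{A non-asymptotic comparison with balls}

An additive error says nothing when $\Lambda_n$ is small. The next theorem is a multiplicative comparison, valid for all degrees.

\begin{theorem}\label{th:shift}
For all $\delta,M>0$ there are $C_0$ and $n_0$ with the following property. Let $n\ge n_0$, $\delta\le\rho\le\frac12-\delta$ and $0\le k\le n$. Then every $S\subset\FF_2^n$ with $|S|\le e^{nh(\rho)}$ satisfies
\[
\Lambda_n(S,k)\le(1+n^{-M})\,\Lambda_n\big(B_{\rho n+C_0\ln n},\,k+C_0\ln n\big)\,.
\]
\end{theorem}

We will use H\"ormander's theorem~\cite[Theorem 4.4.2]{Hormander} in one variable: if $\psi$ is subharmonic on $\CC$ and $\int|g|^2e^{-\psi}<\infty$, then $\bar\partial U=g$ has a solution with
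\begin{equation}\label{eq:hormander}
\int_\CC|U|^2e^{-\psi}(1+|v|^2)^{-2}\le\int_\CC|g|^2e^{-\psi}\,.
\end{equation}

\begin{proof}
We may assume that $k$ is an integer. Define $\theta$ by~\eqref{eq:rho} and let $b=1-2\rho=\tanh\theta$. Put $L=\lceil C_1\ln n\rceil$ and $N=n+L$, where $C_1$ will be chosen at the end. Below, $c$ and $C$ are positive constants depending only on $\delta$, and $\eps$ stands for a quantity of the form $n^Ce^{-cL}$. All three may change from line to line.

Let $f$ attain $\Lambda_n(S,k)$. Let $\tilde m$ be the density of the convolution of $m_f$ with the centered Gaussian of variance $L$, and let
\[
\matm(t)=\int e^{tx}\tilde m(x)\,dx=e^{Lt^2/2}\int e^{tx}\,dm_f(x)\,.
\]
We will approximate $2\tilde m$ by $w_NP$, with $P$ a non-negative polynomial of degree at most $2\rho N$, and then apply Lemma~\ref{lem:radial}.

\medskip
\emph{Step 1: a subharmonic weight.} Let $\varphi(v)=\Re\Phi(|\Re v|+i\Im v)$ for $v\in\CC$. By~\eqref{eq:deriv}, $|\Phi'|\le1$ and $\Re\Phi'\ge0$. So $\varphi$ is $1$-Lipschitz, harmonic off the imaginary axis, and non-decreasing in $|\Re v|$. It is therefore subharmonic. In the right half-plane,
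\[
e^{\varphi(v)}=e^{2\rho\Re\xi}\,\frac{|e^\theta-e^{-\theta-2\xi}|}{2\sinh\theta}\,.
\]
Hence $\varphi\ge0$, and $\varphi(v)=2\rho\ln|v|+O(1)$ for $|v|\ge1$. Also $\Phi(v)=v/\cosh\theta-v^2/2+O(|v|^3)$, so $\varphi(v)\ge c|v|^2$ near $0$.

For $v=\tanh t$ near $0$ define $\matc(v)=\matm(t)/\cosh^Nt$. Apply Corollary~\ref{cor:laplace} to $f$ and to $f\chi_{(1,\ldots,1)}$, whose spectral measure is the reflection of $m_f$. Since $e^{t^2/2}/\cosh t=e^{O(|v|^4)}$, we get $|\matc(v)|\le e^{n\varphi(v)+CL|v|^4}$ for $|v|\le v_0$. So there is a constant $v_1>0$ such that, with $N_1=n+L/2$,
\begin{equation}\label{eq:Cbound}
|\matc(v)|\le e^{N_1\varphi(v)-cL|v|^2}\,,\qquad|v|\le v_1\,.
\end{equation}
Fix a small constant $u_1>0$ such that $|\tanh t|\le v_1/3$ on the square $Q=\{|\Re t|,|\Im t|\le u_1\}$. In the rest of the strip $|\Im t|\le\pi/2$ we have $|\tanh t|\ge\tanh u_1$.

\medskip
\emph{Step 2: approximation by a polynomial.} Let $0\le\zeta\le1$ be a smooth cutoff, supported in $|v|<v_1$ and equal to $1$ for $|v|\le v_1/2$. Solve $\bar\partial U=\matc\,\bar\partial\zeta$ with the weight $\psi=2N_1\varphi$. By~\eqref{eq:Cbound}, the right side of~\eqref{eq:hormander} is at most $\eps$.

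The function $\matc_1=\zeta\matc-U$ is entire, and $U=\matc-\matc_1$ is analytic in $|v|<v_1/2$. Apply the mean value inequality on discs of radius $1/N$, on which $N_1\varphi$ varies by $O(1)$. Using~\eqref{eq:Cbound} and $(1+|v|^2)e^{N_1\varphi}\le Ce^{N\varphi}$, we obtain
\begin{equation}\label{eq:approx}
|\matc_1-\matc|\le\eps e^{N\varphi}\quad\text{for }|v|\le v_1/3\,,\qquad\qquad
|\matc_1|\le\eps e^{N\varphi}\quad\text{for }|v|\ge\tanh u_1\,.
\end{equation}
In particular, $\matc_1$ is a polynomial of degree at most $2\rho N$. Averaging it with $\overline{\matc_1(\bar v)}$ preserves~\eqref{eq:approx}, so we may assume that its coefficients are real.

Put $\matm_1(t)=\cosh^Nt\;\matc_1(\tanh t)$. For $d\le N$, the $d$-th derivative of $\cosh^Nt$ is $\cosh^Nt$ times a polynomial of exact degree $d$ in $\tanh t$. Hence $\matm_1=P_1(\frac d{dt})\cosh^Nt$ for a real polynomial $P_1$ of degree at most $2\rho N$. Extend $w_N$ to a positive function on $[-N,N]$ by means of the Gamma function. Cauchy's beta integral reads
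\[
w_N(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-ixy}\cos^Ny\,dy\,.
\]
Integrating by parts, we get for all real $x\in[-N,N]$
\begin{equation}\label{eq:m1}
m_1(x):=w_N(x)P_1(x)=\frac1{\pi i}\int_{-i\pi/2}^{i\pi/2}\matm_1(t)e^{-tx}\,dt\,.
\end{equation}
Moreover $\sum_{x\in\matx_N}m_1(x)=\matm_1(0)\le1+\eps$.

\medskip
\emph{Step 3: pointwise estimates.} Let $0\le u\le\ln N$, and move the contour in~\eqref{eq:m1} to the path
\[
-i\pi/2\ \to\ u-i\pi/2\ \to\ u+i\pi/2\ \to\ i\pi/2\,.
\]
On this path $\Re(NG(t)-tx)\le NG(u)-ux$. Indeed, by~\eqref{eq:deriv}, $\Im G'(t)$ has the sign of $\Im t$ on the vertical side, while $G'(t)>1\ge x/N$ on the horizontal sides.

By~\eqref{eq:approx}, $|\matm_1-\matm|\le\eps e^{N\Re G}$ on the part of the path inside $Q$, and $|\matm_1|\le\eps e^{N\Re G}$ on the rest. If $u\le u_1$, we compare with $\tilde m(x)=\frac1{2\pi i}\int_{\Re t=u}\matm(t)e^{-tx}dt$. The part of this integral outside $Q$ is negligible, because~\eqref{eq:Cbound} gives
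\[
|\matm(u+iy)|\le\matm(u)e^{-Ly^2/2}\le e^{NG(u)-Ly^2/2}\,.
\]
Altogether,
\begin{equation}\label{eq:pointwise}
\big|m_1(x)-2\tilde m(x)\,1\{u\le u_1\}\big|\le\eps\,e^{NG(u)-ux}\,,\qquad|x|\le N\,,\quad0\le u\le\ln N\,.
\end{equation}

Let $\mate(x)=\inf_{u\ge0}e^{NG(u)-ux}$, and let $u(x)$ minimize the same expression over $[0,\ln N]$. Since $1-G'(u)\le4e^{-2u}$, the value at $u(x)$ is at most $2\mate(x)$. As $\tilde m\ge0$, \eqref{eq:pointwise} gives $m_1(x)\ge-\eps\mate(x)$. The estimates~\eqref{eq:Cbound} and~\eqref{eq:approx} are symmetric under $v\mapsto-v$, so the same argument applies to $m_1(-x)$. Thus
\begin{equation}\label{eq:almostpos}
m_1(x)\ge-\eps\,\mate(|x|)\,,\qquad|x|\le N\,.
\end{equation}

\medskip
\emph{Step 4: a positive majorant.} Let $P_2=\sum_{i\le\rho N}p_i^2$, where $p_i$ and $a_i$ now refer to dimension $N$. Then $\sum_{\matx_N}w_NP_2\le N$. We claim that
\begin{equation}\label{eq:majorant}
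w_N(x)P_2(x)\ge N^{-C}\mate(|x|)\,,\qquad|x|\le N\,.
\end{equation}
Both sides are even, so let $x=Ny\ge0$. Extend $\arccosh$ by zero on $[0,1]$. Inverting $G'$ in~\eqref{eq:deriv} shows that $\mate(x)=e^{-NJ(b,y)}$, where
\[
J(b,y)=\int_0^y\arccosh\frac b{\sqrt{1-z^2}}\,dz=\int_0^y\!\int_0^b\frac{1\{z^2+z'^2>1\}}{\sqrt{z^2+z'^2-1}}\,dz'\,dz\,.
\]
We have $J(1,y)=\ln2-h(\frac{1-y}2)$, so Stirling's formula gives $w_N(x)\ge N^{-C}e^{-NJ(1,y)}$. Since the double integral is symmetric in $(b,y)$,
\[
J(1,y)-J(b,y)=\int_b^1\arccosh\frac y{\sqrt{1-z^2}}\,dz=2\int_0^\rho\arccosh\frac y{2\sqrt{z(1-z)}}\,dz\,.
\]
Let $i\le\rho N$ be the largest index with $2a_i\le x$. By Lemma~\ref{lem:radial}(c),
\[
\ln p_i(x)\ge\sum_{1\le j\le\rho N}\arccosh\frac x{2a_j}\ge N\int_0^\rho\arccosh\frac y{2\sqrt{z(1-z)}}\,dz-C\ln N\,.
\]
For the second inequality, note that $a_j^2\le(j+C)(N-j-C)$, that the integrand is non-increasing, and that its integral over $[0,C/N]$ is $O(N^{-1}\ln N)$. The last two displays and $P_2\ge p_i^2$ prove~\eqref{eq:majorant}.

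\medskip
\emph{Step 5: conclusion.} Let
\[
a=n-2k\,,\qquad a'=a-L=N-2(k+L)\,,\qquad\Lambda'=\Lambda_N(B_{\lceil\rho N\rceil},k+L)\,.
\]
By~\eqref{eq:almostpos} and~\eqref{eq:majorant}, $P_1+\eps P_2\ge0$ on $[-N,N]$ for a suitable $\eps$. Apply Lemma~\ref{lem:radial}(a) to this polynomial and to $P_2$. Since $\mate(x)=1$ for $x\le N/\cosh\theta$, we get
\begin{equation}\label{eq:two}
\sum_{x\in\matx_N,\ x\ge a'}m_1(x)\le(1+\eps)\Lambda'\,,\qquad\mate(a')\le N^C\Lambda'\,.
\end{equation}
Let $u=u(a')$. If $u>u_1$, then $G(u)\ge c$. Corollary~\ref{cor:laplace} for real $t$ gives
\[
\Lambda_n(S,k)\le e^{nG(u)-ua}\le e^{-LG(u)}e^{NG(u)-ua'}\le\eps\Lambda'\,.
\]
If $u\le u_1$, we sum~\eqref{eq:pointwise} over $x\ge a'$ and use~\eqref{eq:two} to obtain
\[
2\sum_{x\in\matx_N,\ x\ge a'}\tilde m(x)\le(1+\eps)\Lambda'\,.
\]
For each $x_0\in[a,n]$, this sum includes all points of $N+2\mathbb Z$ within distance $L$ of $x_0$. By Poisson summation and the Gaussian tail bound, the left side is therefore at least $(1-\eps)\,m_f([a,n])=(1-\eps)\Lambda_n(S,k)$.

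Now choose $C_1$ so large that $\eps\le n^{-M}/4$ in these last estimates. In both cases $\Lambda_n(S,k)\le(1+n^{-M})\Lambda'$. Finally, $\Lambda'\le\Lambda_n(B_{\rho n+L},k+L)$ by Lemma~\ref{lem:radial}(b).
\end{proof}

\subsection{Discussion}

Subcubes show that two features of our statements are necessary. A subcube $S$ of codimension $k$ has $\Lambda_n(S,k)=1$, since its indicator has degree $k$.

First, fix $k\ge1$ and let $B_r$ be the smallest ball with at least $2^{n-k}$ points. Then $(n-2r)/\sqrt n$ has a finite limit $c$. The Fourier transform and the last part of the proof of Theorem~\ref{th:balls} give $\Lambda_n(B_r,k)=\Lambda_n(B_k,r)\to\lambda_k(c)<1$. So Theorem~\ref{th:balls} needs $k\to\infty$.

Second, take $k=\lceil n-nh(\rho)/\ln2\rceil$. Then $|S|\le e^{nh(\rho)}$ and $\rho n+k\le(1-\rho)n+1$. Since $\Lambda_n(B_{r'},k')<1$ whenever $r'+k'<n$~\cite[Section 4.2]{PS}, the factor $1+n^{-M}$ in Theorem~\ref{th:shift} cannot be replaced by $1$.

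Balls also fail to be exactly optimal on the side of~\eqref{eq:curve} where $\Lambda_n$ is exponentially small. In particular, some shift is needed in Theorem~\ref{th:shift}.

\begin{proposition}\label{prop:two}
Let $n$ be a large multiple of $150$, $r=n/3$ and $k=n/50$. Let $S$ be the union of $B_{r-1}$ and the antipodal ball of the same radius. Then $|S|\le|B_r|$ and $\Lambda_n(S,k)\ge1.05\,\Lambda_n(B_r,k)$.
\end{proposition}

\begin{proof}
For $1\le i\le r$ we have $\binom n{i-1}\le\frac12\binom ni$, so $|S|\le|B_r|$. Let $U(i,j)=\sqrt{w_n(n-2j)}\,p_i(n-2j)$. This is the matrix of the Fourier transform on radial functions, and it is symmetric. Define $q_1,q_2\in(0,1)$ by
\[
\frac{q_1+q_1^{-1}}2=\lim\frac{n-2k}{2a_r}=\frac{72}{25\sqrt8}\,,\qquad
\frac{q_2+q_2^{-1}}2=\lim\frac{n-2r}{2a_k}=\frac{25}{21}\,.
\]
By Lemma~\ref{lem:radial}(c), for $i\le r$ and $j\le k$ the entries are positive and $U(i-1,j)/U(i,j)\le q_1+o(1)$. When $r-i$ and $k-j$ are bounded, these ratios converge to $q_1$. Indeed, they satisfy a recursion in $i$ whose limiting map $q\mapsto1/(q_1+q_1^{-1}-q)$ is a contraction of $[0,q_1]$ with fixed point $q_1$. By symmetry the same holds in the variable $j$, with $q_2$.

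So the matrix $U(r-i,k-j)/U(r,k)$ converges in Hilbert--Schmidt norm to the rank-one matrix $(q_1^iq_2^j)_{i,j\ge0}$. By Lemma~\ref{lem:radial}(a),
\[
\Lambda_n(B_r,k)\sim\frac{U(r,k)^2}{(1-q_1^2)(1-q_2^2)}\,.
\]
For a radial $g$ supported on $B_{r-1}$, consider $f=g+(-1)^kg(\,\cdot+(1,\ldots,1))$. It is supported on $S$, and $\|f\|_2^2=2\|g\|_2^2$. Its Fourier transform equals $2\hat g$ on the levels $j\equiv k\pmod2$ and vanishes on the others. Optimizing over $g$ gives
\[
\Lambda_n(S,k)\ge(1+o(1))\,\frac{2q_1^2\,U(r,k)^2}{(1-q_1^2)(1-q_2^4)}\,.
\]
Here $q_1^2=0.6829\ldots$ and $q_2^2=0.2965\ldots$, so the ratio of the two quantities is asymptotically at least $2q_1^2/(1+q_2^2)>1.053$.
\end{proof}

We do not know whether the logarithmic shifts in Theorem~\ref{th:shift} can be replaced by bounded ones when $|S|\le|B_{\rho n}|$. We have also proved that theorem only for $\rho$ bounded away from $0$ and $1/2$. Outside this range, Theorems~\ref{th:airy} and~\ref{th:balls} come without a rate of convergence.

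\end{document}
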